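\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Tate}{\widehat{\mathrm{H}}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}

\title[Subgroups that detect the Rokhlin property]{The subgroups that detect the Rokhlin property of a finite group action}
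\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an action of a finite group on a separable approximately divisible C*-algebra has the Rokhlin property if and only if its restrictions to all cyclic subgroups and to all elementary abelian subgroups have the Rokhlin property. The algebra need not be unital, simple, or nuclear. We also show that, for every finite group, no smaller family of subgroups suffices, even for actions on unital Kirchberg algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Among the notions of freeness for actions of finite groups on C*-algebras (see \cite{Phillips-freeness} for a survey), the Rokhlin property is the one with the best classification and structure theory (\cite{Izumi-I, Izumi-II, Osaka-Phillips}). It can be stated as follows.

\begin{definition}\label{def: Rokhlin}
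Let $\alpha$ be an action of a finite group $G$ on a unital C*-algebra $B$. A \emph{$G$-tower} in $B$ is a family of projections $(p_g)_{g\in G}\subset B$ such that
$$\sum_{g\in G}p_g=1,\qquad \alpha_g(p_h)=p_{gh}\quad\text{for all } g,h\in G.$$
An action of $G$ on a separable C*-algebra $A$ has the \emph{Rokhlin property} if the central sequence algebra $\F(A)$ (Subsection \ref{subsec: central}) contains a $G$-tower.
\end{definition}

This is \cite[Definition 3.1]{Izumi-I} in the unital case and \cite[Definition 3.1]{Nawata} in general. An equivalent formulation in terms of positive elements of $A$ is given in \cite[Section 3]{Santiago}.

A finite group acts freely on a space as soon as each of its subgroups of prime order does. The Rokhlin property passes to subgroups (\cite[Proposition 2.14]{Phillips-freeness}), and so one is led to ask for a converse: on which subgroups must an action be tested in order to know that it has the Rokhlin property? The commutative argument does not apply, since a tower for a subgroup need not commute with its own translates. Gardella studied the passage from subgroups to the whole group for compact groups, and exhibited a circle action of infinite Rokhlin dimension with commuting towers whose restrictions to all finite subgroups have the Rokhlin property (\cite{Gardella}). To our knowledge, the question has not been answered for finite groups, even for actions on Kirchberg algebras.

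Here we answer it for approximately divisible C*-algebras. This class contains the separable $\mathcal O_\infty$-stable and UHF-stable algebras, the infinite dimensional simple unital AF-algebras, and the irrational rotation algebras (\cite{BKR}). By a \emph{family} we mean a nonempty set of subgroups of $G$ that is closed under conjugation and under passing to subgroups. We show that \emph{a family detects the Rokhlin property for actions of $G$ on separable approximately divisible C*-algebras if and only if it contains every cyclic subgroup and every elementary abelian subgroup of $G$} (Theorems \ref{thm: main} and \ref{thm: sharp}). Thus the abelian subgroups always suffice, whereas the cyclic subgroups and the Sylow subgroups in general do not. We do not know whether the cyclic and elementary abelian subgroups suffice for algebras that are not approximately divisible.

The two kinds of subgroups play different roles, and each role has a precedent. Elementary abelian subgroups detect projectivity of modules, by a theorem of Chouinard (\cite{Chouinard}). Aljadeff and Ginosar deduced that they detect the surjectivity of the norm map of a finite group acting on a ring (\cite{Aljadeff-Ginosar}), which is the closest algebraic analogue of our result. The relevance of such conditions to the Rokhlin property was found by Izumi (\cite{Izumi-II}). Cyclic subgroups control equivariant K-theory (\cite{McClure, Arano-Kubota, MNN}), which Hirshberg and Phillips used to obstruct finite Rokhlin dimension with commuting towers (\cite{Hirshberg-Phillips}). Gardella, Hirshberg, and Santiago showed that this last condition implies the Rokhlin property when the algebra absorbs a suitable UHF-algebra (\cite{GHS}). Theorem \ref{thm: main} says exactly what has to be added to it for an arbitrary approximately divisible algebra.

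Section 2 collects what we need about central sequences, equivariant K-theory, and the Jiang-Su algebra. In Section 3 we prove two criteria for a class to have a vanishing tensor power, one in Tate cohomology and one in equivariant K-theory. In Section 4 we apply them to a subalgebra of $\F(A)$. They show that, in a high tensor power of this subalgebra, the class of the unit is induced from the trivial group, and we then convert this identity into a tower (Theorem \ref{thm: main}). Section 5 contains the examples showing that no subgroup can be omitted (Theorem \ref{thm: sharp}).

\section{Preliminary notions and results}

Throughout, $G$ is a finite group with identity $e$, and a \emph{$G$-algebra} is a C*-algebra with an action of $G$. All actions are denoted by $\alpha$. Tensor products of C*-algebras are maximal and carry the diagonal action. We write $B^{\otimes n}$, with $1\le n\le\infty$, for the tensor powers of a unital C*-algebra $B$. A group is \emph{elementary abelian} if it is isomorphic to $(\Z/p\Z)^r$ for some prime $p$ and some $r\ge 0$. If $M$ is a $\Z G$-module and $H$ is a subgroup of $G$, the elements $\sum_{h\in H}hx$, with $x\in M$, are called \emph{$H$-norms}.

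\subsection{Central sequences}\label{subsec: central}

Let $A$ be a nonzero separable C*-algebra, regarded as the constant sequences in $A^\infty=\ell_\infty(\N,A)/c_0(\N,A)$. Following \cite{Kirchberg}, put
$$\F(A)=(A^\infty\cap A')/\{x\in A^\infty: xA=Ax=0\}.$$
This is a unital C*-algebra, and it is a $G$-algebra if $A$ is. We call $A$ \emph{approximately divisible} if there is a unital *-homomorphism $\M_2\oplus\M_3\to\F(A)$. For unital $A$ this is equivalent to the definition in \cite{BKR}.

A \emph{commuting $G$-system} in a unital $G$-algebra is a finite family $(f_g^{(l)})_{g\in G,\,0\le l\le d}$ of pairwise commuting positive elements with sum $1$ such that
$$\alpha_g(f_h^{(l)})=f_{gh}^{(l)}\quad\text{for all } g,h,l,\qquad f_g^{(l)}f_h^{(l)}=0\quad\text{for } g\neq h.$$
It generates a $G$-invariant subalgebra $\CC(X)$, and $G$ acts freely on $X$. An action on $A$ has \emph{finite Rokhlin dimension with commuting towers} (\cite{HWZ, Hirshberg-Phillips}) if $\F(A)$ contains a commuting $G$-system. A tower is a commuting system with $d=0$. If $H$ is a subgroup and $T$ is a set of representatives of its right cosets, then the elements $\sum_{t\in T}f^{(l)}_{ht}$, with $h\in H$, form a commuting $H$-system. Hence this property and the Rokhlin property both pass to subgroups.

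The next lemma is a standard reindexing argument (cf.\ \cite{Kirchberg}).

\begin{lemma}\label{lem: reindex}
Let $A$ be a separable $G$-algebra. Let $B_1,B_2,\dots$ be a finite or infinite sequence of separable unital $G$-algebras, each of which has a unital equivariant *-homomorphism to $\F(A)$. Then so does $\bigotimes_i B_i$.
\end{lemma}
\begin{proof}
By induction it suffices to show that for any separable C*-subalgebras $C,D\subseteq\F(A)$ there is a unital equivariant endomorphism $\sigma$ of $\F(A)$ such that $\sigma(D)$ commutes with $C$. Let $(c_n^{(i)})_n$ and $(d_n^{(i)})_n$, with $i\in\N$, be central sequences that represent dense subsets of $C$ and $D$. For each $n$ choose $\kappa(n)\ge n$ such that
$$\|[c_n^{(i)},d_{\kappa(n)}^{(j)}]\|<\frac1n\quad\text{for } i,j\le n.$$
The map $(a_n)_n\mapsto(a_{\kappa(n)})_n$ induces the required endomorphism.
\end{proof}

\subsection{Equivariant K-theory}

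We refer to \cite{Phillips-book} and \cite{Blackadar} for the following facts. The group $\K_0^G(B)$ of a $G$-algebra $B$ is naturally isomorphic to $\K_0(B\rtimes G)$, and the inclusion $B\subseteq B\rtimes G$ gives the induction map $\Ind\colon\K_0(B)\to\K_0^G(B)$. For a subgroup $H$ there is a restriction map $\Res_H\colon \K_0^G(B)\to\K_0^H(B)$; we write $\Res$ when $H$ is trivial. There is also an external product $\K_0^G(B)\times\K_0^G(C)\to\K_0^G(B\otimes C)$, which is natural, associative, and compatible with restriction and with the flip. We have
\begin{equation}\label{eq: Frobenius}
\Res(\Ind(x))=\sum_{g\in G}(\alpha_g)_*(x),\qquad \Ind(x)\otimes z=\Ind(x\otimes\Res(z)).
\end{equation}

Let $B$ be unital. We write $\one$ for the class of the unit in any of these groups. Denote by $(u_g)_{g\in G}$ the canonical unitaries of $B\rtimes G$. Then $\one\in\K_0^G(B)$ corresponds to the projection
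$$e_G=\frac1{|G|}\sum_{g\in G}u_g.$$
There is an isomorphism $\K_0^G(B\otimes\CC(G/H))\cong\K_0^H(B)$ that takes $z\otimes\one$ to $\Res_H(z)$. Finally, let $V$ be a finite dimensional unitary representation of $G$. By equivariant Bott periodicity (\cite[Section 20.3]{Blackadar}), the image of the map $\K_0^G(B\otimes\CC_0(V))\to\K_0^G(B)$ given by evaluation at $0$ is $\lambda(V)\K_0^G(B)$. Here $\lambda(V)=\sum_j(-1)^j[\Lambda^jV^*]$ is the virtual representation with character $g\mapsto\det(1-g|_{V^*})$.

\begin{lemma}\label{lem: tower}
Let $B$ be a unital $G$-algebra.
\begin{itemize}
\item[(i)] If $e_G$ is Murray-von Neumann equivalent over $B\rtimes G$ to a projection $P\in\M_t(B)$, then $B$ contains a $G$-tower.
\item[(ii)] If $B$ is separable and the action has the Rokhlin property, then $\one\in\Ind(\K_0(B))$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $v\in\M_{1,t}(B\rtimes G)$ satisfy $vv^*=e_G$ and $v^*v=P$. Since $e_Gu_g=e_G$ for all $g$, we can write $v=|G|^{1/2}e_Gb$ with $b\in\M_{1,t}(B)$. Then
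$$P=\sum_{g\in G}b^*\alpha_g(b)u_g,\qquad e_G=\Big(\sum_{g\in G}\alpha_g(bb^*)\Big)e_G.$$
Comparing the coefficients of $u_e$ gives $b^*b=P$ and $\sum_g\alpha_g(bb^*)=1$. Thus $(\alpha_g(bb^*))_{g\in G}$ is a $G$-tower.

(ii) By lifting a tower in $\F(B)$ we obtain projections $(p_g)_{g\in G}$ in $B$ with sum $1$ and with $\max_g\|\alpha_g(p_e)-p_g\|$ as small as we wish. For $v=|G|^{1/2}e_Gp_e$, the computation in (i) shows that $v^*v$ is close to $p_e$ and $vv^*$ is close to $e_G$. Hence $[e_G]=[p_e]$ in $\K_0(B\rtimes G)$.
\end{proof}

\subsection{The Jiang-Su algebra}

Let $\JS$ be the Jiang-Su algebra, always with the trivial action of $G$. We use it only to pass from an equality in K-theory to an equivalence of projections. Part (i) below is due to Jiang (\cite[Theorem 1]{Jiang}), and part (ii) is the character criterion of the recent preprint \cite{OpenAI}.

\begin{lemma}\label{lem: cited}
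Let $C$ be a separable unital C*-algebra.
\begin{itemize}
\item[(i)] If $C\cong C\otimes\JS$, then any two full projections in matrix algebras over $C$ with the same class in $\K_0(C)$ are Murray-von Neumann equivalent.
\item[(ii)] Let $C_\omega$ be the ultrapower of $C$ along a free ultrafilter on $\N$. If $C_\omega\cap C'$ has no characters, then $C\cong C\otimes\JS$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem: characters}
Let $B$ be a unital $G$-algebra without characters and let $D=B^{\otimes\infty}$. Then the fixed point algebra $D^G$ has no characters.
\end{lemma}
\begin{proof}
Suppose that $D^G$ has a character, and extend it to a pure state $\varphi$ of $D$. Let $\iota_n\colon B\to D$ be the embedding as the $n$-th factor. Fix a free ultrafilter $\omega$ and put $\psi=\lim_{n\to\omega}\varphi\circ\iota_n$. For $b\in B$ the sequence $(\iota_n(b))_n$ is central, so its weak limit along $\omega$ in the GNS representation of $\varphi$ is the scalar $\psi(b)$. Consequently,
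\begin{equation}\label{eq: product}
\lim_{n_1\to\omega}\cdots\lim_{n_k\to\omega}\varphi(\iota_{n_1}(b_1)\cdots\iota_{n_k}(b_k))=\psi(b_1)\cdots\psi(b_k)
\end{equation}
for all $b_1,\dots,b_k\in B$.

Fix $b\in B$ and define matrices $\Gamma$ and $\Delta$, indexed by $G$, by
$$\Gamma_{g,h}=\psi(\alpha_g(b)^*\alpha_h(b)),\qquad \Delta_{g,h}=\overline{\psi(\alpha_g(b))}\,\psi(\alpha_h(b)).$$
The Cauchy-Schwarz inequality gives $\Gamma\ge\Delta\ge0$. For distinct $n_1,\dots,n_k$ the element
$$x=\sum_{g\in G}\iota_{n_1}(\alpha_g(b))\cdots\iota_{n_k}(\alpha_g(b))$$
belongs to $D^G$, and so $\varphi(x^*x)=|\varphi(x)|^2$. By \eqref{eq: product} we get $\sum_{g,h}(\Gamma_{g,h})^k=\sum_{g,h}(\Delta_{g,h})^k$ for all $k\ge1$. Thus $\Gamma$ and $\Delta$ have the same entries up to order, and in particular $\Tr(\Gamma^2)=\Tr(\Delta^2)$. Since $\Tr(\Gamma^2)\ge\Tr(\Delta^2)+\Tr((\Gamma-\Delta)^2)$, it follows that $\Gamma=\Delta$. Hence $\psi(b^*b)=|\psi(b)|^2$ for every $b\in B$. This means that $\psi$ is a character, a contradiction.
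\end{proof}

\begin{lemma}\label{lem: Z}
Let $A$ be a separable approximately divisible $G$-algebra. Then there is a unital *-homomorphism $\JS\to\F(A)^G$.
\end{lemma}
\begin{proof}
Choose a separable unital $G$-invariant subalgebra $B\subseteq\F(A)$ that contains a unital image of $\M_2\oplus\M_3$. Put $D=B^{\otimes\infty}$ and $C=(D^G)^{\otimes\infty}$. The algebra $C_\omega\cap C'$ contains a unital image of $D^G$, so it has no characters by Lemma \ref{lem: characters}. By Lemma \ref{lem: cited}(ii), $\JS$ embeds unitally in $C$. By Lemma \ref{lem: reindex} there are unital *-homomorphisms $C\to(D^{\otimes\infty})^G\to\F(A)^G$.
\end{proof}

This is our only use of \cite{OpenAI}. For Kirchberg algebras Lemma \ref{lem: Z} also follows from equivariant $\mathcal O_\infty$-absorption (\cite{Szabo}).

\section{Tensor nilpotence}

The two propositions of this section are versions for external tensor powers of known detection theorems. We need this form because the K-theory classes in question do not lie in a ring, and we give complete proofs.

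The first proposition is the analogue of the theorem of Aljadeff and Ginosar. Its proof follows the method of Quillen and Venkov (\cite{Quillen-Venkov}) and rests on the following theorem of Serre (\cite{Serre}): if $G$ is a finite $p$-group that is not elementary abelian, then there are nonzero classes $\chi_1,\dots,\chi_r\in\HH^1(G,\Fp)$ whose Bocksteins satisfy $\beta(\chi_1)\cdots\beta(\chi_r)=0$ in $\HH^{2r}(G,\Fp)$. For Tate cohomology and its cup product see \cite[Chapter VI]{Brown}. Recall that $\Tate^0(G,M)$ is the quotient of $M^G$ by the $G$-norms.

\begin{proposition}\label{prop: elementary}
Let $M$ be a $\Z G$-module and let $u\in M^G$. Suppose that $u$ is an $E$-norm for every elementary abelian subgroup $E$ of $G$. Then $u^{\otimes n}$ is a $G$-norm in $M^{\otimes n}$ for some $n\ge 1$.
\end{proposition}
\begin{proof}
Let $\xi\in\Tate^0(G,M)$ be the class of $u$. We must show that a cup power $\xi^n\in\Tate^0(G,M^{\otimes n})$ vanishes. We argue by induction on $|G|$, and we may assume that $G$ is not elementary abelian. After replacing $M$ and $u$ by tensor powers, we may also assume that $\xi$ restricts to zero on every proper subgroup. If $G$ is not of prime power order then $\xi=0$, since Tate cohomology is detected on Sylow subgroups. So let $G$ be a $p$-group.

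Let $H$ be a subgroup of index $p$; it is normal. Let $t$ generate $G/H$ and let $I$ be the augmentation ideal of $\Z[G/H]$. The exact sequences
$$0\to\Z\to\Z[G/H]\xrightarrow{\,t-1\,}I\to0,\qquad 0\to I\to\Z[G/H]\to\Z\to0$$
split over $\Z$, so they remain exact after tensoring with any module. Denote the resulting connecting maps by $\partial_1$ and $\partial_2$. The class $b_H=\partial_1\partial_2(1)\in\HH^2(G,\Z)$ is inflated from a generator of $\HH^2(G/H,\Z)$. Hence $pb_H=0$, and the reduction of $b_H$ modulo $p$ is a scalar multiple of $\beta(\chi)$ for any $\chi\in\HH^1(G,\Fp)$ with kernel $H$.

We claim that $\xi^2$ is divisible by $b_H$. By Shapiro's lemma $\Tate^*(G,\Z[G/H]\otimes M)\cong\Tate^*(H,M)$, and the map induced by $\Z\to\Z[G/H]$ becomes restriction to $H$. As $\xi$ restricts to zero, $\xi=\partial_1\eta$ for some $\eta\in\Tate^{-1}(G,I\otimes M)$. The image of $\eta\cup\xi$ in
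$$\Tate^{-1}(G,\Z[G/H]\otimes M\otimes M)\cong\Tate^{-1}(H,M\otimes M)$$
is the cup product of the image of $\eta$ with the restriction of $\xi$, so it is zero. Hence $\eta\cup\xi=\partial_2\zeta$ for some $\zeta\in\Tate^{-2}(G,M\otimes M)$, and
$$\xi^2=\partial_1(\eta\cup\xi)=\partial_1\partial_2\zeta=b_H\cup\zeta.$$

Now take $\chi_1,\dots,\chi_r$ as in Serre's theorem and put $H_i=\ker\chi_i$. The product $b_{H_1}\cdots b_{H_r}$ reduces to zero modulo $p$, so it is divisible by $p$ in $\HH^{2r}(G,\Z)$. Therefore $b_{H_1}^2b_{H_2}\cdots b_{H_r}=0$. By the claim, $\xi^{2r+2}=0$.
\end{proof}

Let $B$ be a unital $G$-algebra. We say that $z\in\K_0^G(B)$ is \emph{tensor nilpotent} if $z^{\otimes n}=0$ in $\K_0^G(B^{\otimes n})$ for some $n\ge1$.

\begin{lemma}\label{lem: cover}
Let $B$ be a unital $G$-algebra, let $X$ be a compact Hausdorff $G$-space, and let $z\in\K_0^G(B)$. Suppose that $z$ restricts to zero on the stabilizer of every point of $X$. Then $z^{\otimes k}\otimes\one=0$ in $\K_0^G(B^{\otimes k}\otimes\CC(X))$ for some $k\ge1$.
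\end{lemma}
\begin{proof}
Every orbit has a closed invariant neighborhood that retracts equivariantly onto it. So we may write $X=X_1\cup\dots\cup X_k$, where $X_i$ is closed and invariant and has an equivariant map to $G/H_i$ for some stabilizer $H_i$. Since $\Res_{H_i}(z)=0$, the class $z\otimes\one\in\K_0^G(B\otimes\CC(X))$ vanishes in $\K_0^G(B\otimes\CC(X_i))$. It is therefore the image of a class $z_i\in\K_0^G(B\otimes\CC_0(U_i))$, where $U_i=X\setminus X_i$. Restriction to the diagonal defines a *-homomorphism
$$B^{\otimes k}\otimes\CC_0(U_1\times\dots\times U_k)\to B^{\otimes k}\otimes\CC(X^k)\to B^{\otimes k}\otimes\CC(X),$$
which takes $z_1\otimes\dots\otimes z_k$ to $z^{\otimes k}\otimes\one$. This *-homomorphism is zero because $\bigcap_iU_i=\varnothing$.
\end{proof}

The second proposition is a form of the nilpotence of equivariant K-theory with respect to cyclic subgroups (compare \cite{McClure, Arano-Kubota, MNN}).

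\begin{proposition}\label{prop: cyclic}
Let $B$ be a unital $G$-algebra and let $z\in\K_0^G(B)$. If $\Res_C(z)$ is tensor nilpotent for every cyclic subgroup $C$ of $G$, then $z$ is tensor nilpotent.
\end{proposition}
\begin{proof}
We use induction on $|G|$. We may assume that $G$ is not cyclic and, after passing to a tensor power, that $z$ restricts to zero on every proper subgroup. Let $V$ be the orthogonal complement of the constants in $\ell^2(G)$, and let $X$ be its unit sphere. All stabilizers of points of $X$ are proper. By Lemma \ref{lem: cover}, $z^{\otimes k}\otimes\one=0$ in $\K_0^G(B^{\otimes k}\otimes\CC(X))$ for some $k$.

The closed unit ball of $V$ is equivariantly contractible, and its interior is equivariantly homeomorphic to $V$. So the exact sequence of the ball and its boundary shows that $z^{\otimes k}\in\lambda(V)\K_0^G(B^{\otimes k})$. Each $g\in G$ fixes a subspace of $V$ of dimension $[G:\langle g\rangle]-1>0$. Hence the character of $\lambda(V)$ vanishes identically, so $\lambda(V)=0$ and $z^{\otimes k}=0$.
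\end{proof}

\section{Detection of the Rokhlin property}

The results of the previous section will provide a solution $y$ of the equation $\Ind(y)=\one$. Such a solution is only a difference of classes of projections, so we first show how to make it positive. For $x,y\in\K_0(B)$ we write $x\le y$ if $y-x$ is the class of a projection in a matrix algebra over $B$. This is a preorder, and external products of positive classes are positive.

\begin{lemma}\label{lem: positive}
Let $B$ be a unital $G$-algebra that contains a unital image of $\M_2\oplus\M_3$ (not necessarily invariant). Suppose that $\one\in\Ind(\K_0(B))$. Then there exist $n\ge 1$ and a full projection $P$ in a matrix algebra over $B^{\otimes n}$ such that $\Ind[P]=\one$ in $\K_0^G(B^{\otimes n})$.
\end{lemma}
\begin{proof}
We will use twice that $B^{\otimes k}$ contains a unital image of a finite direct sum of matrix algebras, each of size at least $2^k$.

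Put $N=|G|$. Choose $y\in\K_0(B)$ with $\Ind(y)=\one$, choose $t\in\N$ with $y\ge-t\one$, and set $m=tN+2$. If $d\ge mN$, take projections in $\M_d$ of ranks $\lfloor d/N\rfloor$ and $d-N\lfloor d/N\rfloor$. Doing so in each summand, we obtain for large $k$ projections $w,r\in B^{\otimes k}$ such that
$$N[w]+[r]=\one,\qquad m[r]\le\one.$$
Define
$$\delta=\Res(\one-\Ind[w])=\one-\sum_{g\in G}[\alpha_g(w)],\qquad x=\one\otimes[w]+y\otimes\delta\in\K_0(B\otimes B^{\otimes k}).$$
By \eqref{eq: Frobenius},
$$\Ind(x)=\one\otimes\Ind[w]+\Ind(y)\otimes(\one-\Ind[w])=\one.$$
Since $N\delta=\sum_g[\alpha_g(r)]$, we have $0\le mN\delta\le N\one$. Therefore
$$mNx=\one\otimes(m\one-m[r])+y\otimes(mN\delta)\ge(m-1)\one-tN\one=\one.$$

Choose $s\in\N$ with $x\ge-s\one$. Division with remainder gives $dx\ge(\lfloor d/(mN)\rfloor-mNs)\one$ for all $d\in\N$. Thus there is $d_0$ such that $dx\ge\one$ whenever $d\ge d_0$. For large $l$ there are projections $q_1,\dots,q_c\in B^{\otimes l}$ that generate $B^{\otimes l}$ as an ideal, and integers $d_j\ge d_0$, such that $\one=\sum_jd_j[q_j]$. Write $d_jx=[1\oplus R_j]$ with $R_j$ a projection, and put
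$$P=\bigoplus_{j=1}^c(1\oplus R_j)\otimes q_j.$$
This is a full projection over $B^{\otimes(1+k+l)}$, and $[P]=x\otimes\one$. Hence $\Ind[P]=\one$.
\end{proof}

\begin{lemma}\label{lem: full}
Let $B$ be a unital $G$-algebra that contains a commuting $C$-system for every cyclic subgroup $C$ of $G$. Then $e_G$ is full in $B^{\otimes n}\rtimes G$ for all large $n$.
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_n$ be the cyclic subgroups of $G$. Since unital *-homomorphisms preserve fullness, it suffices to treat this value of $n$. Consider the elements $f=f_1\otimes\dots\otimes f_n$, where $f_i$ runs over a commuting $C_i$-system. They are positive and their sum is $1$. Any $g\neq e$ lies in some $C_i$, so $f\alpha_g(f)=0$. It follows that $fe_Gf=f^2/|G|$. Thus the closed ideal generated by $e_G$ contains every such $f$, and hence contains $1$.
\end{proof}

\begin{theorem}\label{thm: main}
Let $A$ be a separable approximately divisible C*-algebra and let $\alpha\colon G\to\Aut(A)$ be an action of a finite group. The following are equivalent:
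\begin{itemize}
\item[(i)] $\alpha$ has the Rokhlin property.
\item[(ii)] The restrictions of $\alpha$ to all cyclic subgroups and to all elementary abelian subgroups of $G$ have the Rokhlin property.
\item[(iii)] The following two conditions hold:
\begin{itemize}
\item[(a)] the restriction of $\alpha$ to every cyclic subgroup has finite Rokhlin dimension with commuting towers;
\item[(b)] $\one\in\K_0(\F(A))$ is an $E$-norm for every elementary abelian subgroup $E$.
\end{itemize}
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). This was noted in Subsection \ref{subsec: central}.

(ii)$\Rightarrow$(iii). A $C$-tower is a commuting $C$-system. An $E$-tower $(p_h)_{h\in E}$ gives $\one=\sum_{h\in E}(\alpha_h)_*[p_e]$.

(iii)$\Rightarrow$(i). By continuity of K-theory there is a separable unital $G$-invariant subalgebra $B\subseteq\F(A)$ such that:
\begin{itemize}
\item[(1)] $B$ contains a unital image of $\M_2\oplus\M_3$;
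\item[(2)] $B$ contains a commuting $C$-system for every cyclic subgroup $C$;
\item[(3)] $\one\in\K_0(B)$ is an $E$-norm for every elementary abelian subgroup $E$;
\item[(4)] there is a unital equivariant *-homomorphism $B\to\F(A)$.
\end{itemize}
These four properties pass to tensor powers of $B$, the last one by Lemma \ref{lem: reindex}. We may therefore replace $B$ by a finite tensor power whenever it is convenient.

Apply Proposition \ref{prop: elementary} to $M=\K_0(B)$ and $u=\one$, and then apply the equivariant product map $\K_0(B)^{\otimes n}\to\K_0(B^{\otimes n})$. After replacing $B$ by a tensor power, we obtain $x\in\K_0(B)$ with $\sum_g(\alpha_g)_*(x)=\one$. Put
$$z=\one-\Ind(x)\in\K_0^G(B).$$
Then $\Res(z)=0$ by \eqref{eq: Frobenius}.

Let $C$ be a cyclic subgroup. By (2) there is a unital $C$-invariant subalgebra $\CC(X)\subseteq B$ such that $C$ acts freely on $X$. Lemma \ref{lem: cover}, applied to the group $C$, gives $k$ such that $\Res_C(z)^{\otimes k}\otimes\one$ vanishes in $\K_0^C(B^{\otimes k}\otimes\CC(X))$, and hence in $\K_0^C(B^{\otimes k}\otimes B)$. By adding further factors $\one$ and permuting the factors, we see that $\Res_C(z\otimes\one)\in\K_0^C(B\otimes B)$ is tensor nilpotent. Proposition \ref{prop: cyclic} now shows that $z\otimes\one$ is tensor nilpotent, that is,
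$$(\one-\Ind(x\otimes\one))^{\otimes n}=0$$
for some $n$. By \eqref{eq: Frobenius}, every term other than $\one^{\otimes n}$ in the expansion of the left hand side is in the image of $\Ind$. So, after replacing $B$ by $B^{\otimes 2n}$, we have $\one\in\Ind(\K_0(B))$.

By Lemmas \ref{lem: positive} and \ref{lem: full}, and after one more replacement, we may assume that $e_G$ is full in $B\rtimes G$ and that $[e_G]=[P]$ in $\K_0(B\rtimes G)$ for a full projection $P\in\M_t(B)$. Then $e_G$ and $P$ are full projections with the same class over
$$(B\otimes\JS)\rtimes G\cong(B\rtimes G)\otimes\JS.$$
They are equivalent over this algebra by Lemma \ref{lem: cited}(i), so $B\otimes\JS$ contains a $G$-tower by Lemma \ref{lem: tower}(i). By (4) and Lemmas \ref{lem: reindex} and \ref{lem: Z} there is a unital equivariant *-homomorphism $B\otimes\JS\to\F(A)$. Therefore $\F(A)$ contains a $G$-tower.
\end{proof}

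In each of the next two situations only one kind of subgroup is needed.

\begin{corollary}
Let $\alpha$ be an action of a finite group $G$ on a separable approximately divisible C*-algebra, with finite Rokhlin dimension with commuting towers. Then $\alpha$ has the Rokhlin property if and only if its restriction to every elementary abelian subgroup does.
\end{corollary}
\begin{proof}
Condition (iii)(a) of Theorem \ref{thm: main} holds automatically, and the hypothesis on elementary abelian subgroups gives (iii)(b).
\end{proof}

\begin{corollary}
Let $G$ be a finite group. Let $A$ be a UHF-algebra, or a separable C*-algebra that absorbs $\M_{|G|^\infty}$ (for instance, $\mathcal O_2$). Then an action of $G$ on $A$ has the Rokhlin property if and only if its restriction to every cyclic subgroup does.
\end{corollary}
\begin{proof}
Suppose that the cyclic restrictions have the Rokhlin property and that $N=|G|>1$. Let $A$ be a UHF-algebra and let $p$ be a prime dividing $N$. By lifting a tower for a subgroup of order $p$, we find a projection of trace $1/p$ in the commutant of any unital matrix subalgebra of $A$. Hence $A$ absorbs $\M_{N^\infty}$ in this case too.

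Thus $\F(A)$ contains a unital copy of $\M_N$, and in particular $A$ is approximately divisible. Let $B$ be a separable unital invariant subalgebra of $\F(A)$ containing this copy, and let $q$ be a minimal projection of $\M_N$. In $\K_0(B\otimes B)$ we have
$$[\alpha_g(q)]\otimes\one=N[\alpha_g(q)]\otimes[q]=\one\otimes[q]$$
for every $g\in G$. Summing over $g$ shows that $\one$ is a $G$-norm in $\K_0(B\otimes B)$, and hence in $\K_0(\F(A))$ by Lemma \ref{lem: reindex}. A $G$-norm is an $E$-norm for every subgroup $E$, so condition (iii) of Theorem \ref{thm: main} holds.
\end{proof}

\section{Examples}

In this section $\mathcal H$ is a family of subgroups of $G$. We construct actions that have the Rokhlin property on every member of $\mathcal H$ but not on $G$. All of them are infinite tensor powers, up to a factor with the trivial action. Note that if a separable unital $G$-algebra $D$ contains an $H$-tower, then the action of $H$ on $D^{\otimes\infty}$ has the Rokhlin property: place the tower in the $n$-th factor and let $n\to\infty$.

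\begin{proposition}\label{prop: missing cyclic}
Suppose that some cyclic subgroup of $G$ is not in $\mathcal H$. Then there is an action of $G$ on a UHF-algebra $U$ whose restriction to each $H\in\mathcal H$ has the Rokhlin property, such that neither this action nor its tensor product with the trivial action on $\mathcal O_\infty$ has the Rokhlin property.
\end{proposition}
\begin{proof}
Put $\Omega=\{g\in G:\langle g\rangle\notin\mathcal H\}$. This set is nonempty and does not contain $e$. It is invariant under conjugation and under the maps $g\mapsto g^j$ with $j$ prime to $|G|$. So for every character $\chi$ of $G$ the algebraic integer $\sum_{g\in\Omega}\overline{\chi(g)}$ is rational, and it follows that $|G|1_\Omega$ is a virtual character. By adding a large multiple of the regular character we get a representation $V$ whose character is $|G|$ on $\Omega$ and $0$ outside $\Omega\cup\{e\}$. Let $G$ act on $\End(V)$ by conjugation and put $U=\End(V)^{\otimes\infty}$. For $H\in\mathcal H$ the restriction of $V$ to $H$ is a multiple of the regular representation, so $\End(V)$ contains an $H$-tower.

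Suppose that the action on $U$ or on $U\otimes\mathcal O_\infty$ has the Rokhlin property. Tensoring with $\mathcal O_\infty$ does not change K-theory. So by Lemma \ref{lem: tower}(ii) and continuity, $\one\in\Ind(\K_0(\End(W)))$ for some $W=V^{\otimes n}$. Let $(w_g)_{g\in G}$ denote the representation on $W$. The map $au_g\mapsto aw_g\otimes g$ is an isomorphism $\End(W)\rtimes G\cong\End(W)\otimes\C[G]$. Since $1_\Omega$ is a class function, the formula
$$\tau\Big(\sum_{g\in G}a_gu_g\Big)=\sum_{g\in\Omega}\Tr(a_gw_g)$$
defines a tracial linear functional, and hence a homomorphism on $\K_0(\End(W)\rtimes G)$. It vanishes on the image of $\Ind$ because $e\notin\Omega$. But $\tau(e_G)=|\Omega|\,|G|^{n-1}\neq0$, a contradiction.
\end{proof}

For elementary abelian subgroups we start from a module. It is a standard example from the theory of rank varieties (\cite{Carlson}).

\begin{lemma}\label{lem: ring}
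Suppose that some elementary abelian subgroup of $G$ is not in $\mathcal H$. Then $G$ acts on a unital ring $R$ in which $1$ is an $H$-norm for every $H\in\mathcal H$, but not a $G$-norm.
\end{lemma}
\begin{proof}
Let $E\cong(\Z/p\Z)^r$ be a subgroup that is not in $\mathcal H$, with basis $g_1,\dots,g_r$. Let $k$ be the field with $p^r$ elements and let $\mu_1,\dots,\mu_r$ be a basis of $k$ over $\Fp$. Put
$$v=\sum_{i=1}^r\mu_i(g_i-1)\in kE,\qquad L_0=kE/(v).$$
Let $J$ be the augmentation ideal of $kE$. The map $g\mapsto g-1$ identifies $k\otimes_{\Fp}E$ with $J/J^2$. Let $E'\subset E$ be a subgroup of index $p$, with basis $h_1,\dots,h_{r-1}$. Since the $\mu_i$ satisfy no nontrivial linear equation over $\Fp$, the class of $v$ does not lie in $k\otimes_{\Fp}E'$. Thus $v,h_1-1,\dots,h_{r-1}-1$ give a basis of $J/J^2$, and so they generate the algebra $kE$. Their $p$-th powers vanish, so by counting dimensions they identify $kE$ with $k[X_1,\dots,X_r]/(X_1^p,\dots,X_r^p)$. It follows that $L_0$ is free of rank one over $kE'$. Hence $L_0$ is projective over every proper subgroup of $E$. It is not projective over $E$, since its dimension is $p^{r-1}$.

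Let $L$ be the $kG$-module induced from $L_0$. No $H\in\mathcal H$ contains a conjugate of $E$, so Mackey's formula shows that $L$ is projective over every $H\in\mathcal H$. It is not projective over $G$, because $L_0$ is a direct summand of its restriction to $E$. By Higman's criterion, $L$ is projective over a subgroup $H$ if and only if the identity is an $H$-norm in $\End_k(L)$. So we may take $R=\End_k(L)$.
\end{proof}

\begin{lemma}\label{lem: subhomogeneous}
Suppose that some elementary abelian subgroup of $G$ is not in $\mathcal H$. Then there is a separable unital subhomogeneous $G$-algebra $B$ that contains an $H$-tower for every $H\in\mathcal H$, such that $\one\in\K_0(B^{\otimes n})$ is not a $G$-norm for any $n\in\N$.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the set of all left cosets of members of $\mathcal H$, and let $S$ be the set of maps $s\colon\mathcal C\to G$ with $s(a)\in a$ for all $a\in\mathcal C$. The group $G$ acts on $\mathcal C$ by translation and on $S$ by $(gs)(a)=gs(g^{-1}a)$. For $a\in\mathcal C$ and $x\in a$, let $\varepsilon_{a,x}$ be the characteristic function of $\{s\in S:s(a)=x\}$. Then
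$$\sum_{x\in a}\varepsilon_{a,x}=1,\qquad g\varepsilon_{a,x}=\varepsilon_{ga,gx}.$$

Put $T=S\times S\times\mathcal C$. Given $\tau=(s,t,a)\in T$, let $s'$ and $t'$ be obtained from $s$ and $t$ by exchanging their values at $a$. Let $B$ be the algebra of all
$$(f,(F_\tau)_{\tau\in T})\in\CC(S)\oplus\bigoplus_{\tau\in T}\CC([0,1],\M_2)$$
such that
$$F_\tau(0)=\diag(f(s),f(t)),\qquad F_\tau(1)=\diag(f(s'),f(t'))$$
for every $\tau=(s,t,a)$. The actions of $G$ on $S$ and $T$ define an action on $B$.

Fix a path of unitaries $(w_\theta)_{\theta\in[0,1]}$ in $\M_2$ from the identity to the matrix that exchanges the two basis vectors. For $b\in\mathcal C$ and $x\in b$, extend $\varepsilon_{b,x}$ to a projection $p_{b,x}\in B$ by setting
$$F_{(s,t,a)}(\theta)=
\begin{cases}
\diag(\varepsilon_{b,x}(s),\varepsilon_{b,x}(t)) & \text{if } a\neq b,\\
w_\theta\,\diag(\varepsilon_{b,x}(s),\varepsilon_{b,x}(t))\,w_\theta^* & \text{if } a=b.
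\end{cases}$$
Then $\sum_{x\in b}p_{b,x}=1$ and $\alpha_g(p_{b,x})=p_{gb,gx}$. In particular, $(p_{H,h})_{h\in H}$ is an $H$-tower for each $H\in\mathcal H$.

Let $M\subseteq\Z^S$ be the $\Z G$-module of functions $f$ such that $f(s)+f(t)=f(s')+f(t')$ for all $(s,t,a)\in T$. This condition says that the effect on $f$ of changing one coordinate does not depend on the other coordinates. Hence $M$ consists of the sums of functions of a single coordinate. Such a sum is constant only if every summand is constant. So, as an abelian group, $M$ is presented by the generators $1$ and $\varepsilon_{a,x}$ and the relations $\sum_{x\in a}\varepsilon_{a,x}=1$. Also, $\Z^S/M$ is torsion free, so $M$ is a direct summand of the abelian group $\Z^S$. Therefore $M^{\otimes n}$ is the group of functions $S^n\to\Z$ that belong to $M$ in each variable separately.

Each point of $S^n$ defines a character of $B^{\otimes n}$. The ranks at these characters of a projection over $B^{\otimes n}$ form a function on $S^n$. This function belongs to $M$ in each variable, because rank is constant along the intervals. We obtain in this way an equivariant homomorphism $\K_0(B^{\otimes n})\to M^{\otimes n}$ that takes $\one$ to $1^{\otimes n}$.

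Let $R$ be the ring given by Lemma \ref{lem: ring}. For each $H\in\mathcal H$ choose $r_H\in R$ with $\sum_{h\in H}h(r_H)=1$. By the presentation above there is a homomorphism $\phi\colon M\to R$ with
$$\phi(1)=1,\qquad\phi(\varepsilon_{xH,x})=x(r_H),$$
and it is equivariant. The map $f_1\otimes\dots\otimes f_n\mapsto\phi(f_1)\cdots\phi(f_n)$ from $M^{\otimes n}$ to $R$ is then equivariant and takes $1^{\otimes n}$ to $1$. Since $1$ is not a $G$-norm in $R$, the class $\one$ is not a $G$-norm in $\K_0(B^{\otimes n})$.
\end{proof}

\begin{theorem}\label{thm: sharp}
Let $G$ be a finite group and let $\mathcal H$ be a family of subgroups of $G$. The following are equivalent:
\begin{itemize}
\item[(i)] $\mathcal H$ contains all cyclic subgroups and all elementary abelian subgroups of $G$.
\item[(ii)] An action of $G$ on a separable approximately divisible C*-algebra has the Rokhlin property whenever its restrictions to the members of $\mathcal H$ do.
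\item[(iii)] The same holds for actions on unital Kirchberg algebras that satisfy the Universal Coefficient Theorem.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) follows from Theorem \ref{thm: main}, and (ii)$\Rightarrow$(iii) holds because Kirchberg algebras are $\mathcal O_\infty$-stable.

(iii)$\Rightarrow$(i). If a cyclic subgroup is not in $\mathcal H$, then the action on $U\otimes\mathcal O_\infty$ from Proposition \ref{prop: missing cyclic} contradicts (iii).

Suppose that an elementary abelian subgroup is not in $\mathcal H$, and let $B$ be as in Lemma \ref{lem: subhomogeneous}. Choose a covariant representation of $B$ on a separable Hilbert space $\mathcal E$ that is unital and faithful and whose image contains no nonzero compact operator. Let $D$ be the Toeplitz-Pimsner algebra of the correspondence $\mathcal E\otimes B$, where $B$ acts on the left through $\mathcal E$. By \cite{Kumjian}, $D$ is a unital Kirchberg algebra and the unital inclusion $B\to D$ is a KK-equivalence. The diagonal action of $G$ on $\mathcal E\otimes B$ induces an action on $D$ that extends the one on $B$ (cf.\ \cite{Meyer}).

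The algebra $A=D^{\otimes\infty}$ is a unital Kirchberg algebra, and it satisfies the Universal Coefficient Theorem because $B$ is of type I. The action of each $H\in\mathcal H$ on $A$ has the Rokhlin property, since $D$ contains an $H$-tower. If the action of $G$ had the Rokhlin property, then by Lemma \ref{lem: tower}(ii) and \eqref{eq: Frobenius} the class $\one$ would be a $G$-norm in $\K_0(A)$. It would then be a $G$-norm in $\K_0(D^{\otimes n})\cong\K_0(B^{\otimes n})$ for some $n$, contrary to Lemma \ref{lem: subhomogeneous}. So this action contradicts (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aljadeff-Ginosar} E. Aljadeff and Y. Ginosar, \emph{Induction from elementary abelian subgroups}, J. Algebra \textbf{179} (1996), 599--606.

\bibitem{Arano-Kubota} Y. Arano and Y. Kubota, \emph{A categorical perspective on the Atiyah-Segal completion theorem in KK-theory}, J. Noncommut. Geom. \textbf{12} (2018), 779--821.

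\bibitem{Blackadar} B. Blackadar, \emph{K-theory for operator algebras}, 2nd ed., Cambridge University Press, Cambridge, 1998.

\bibitem{BKR} B. Blackadar, A. Kumjian, and M. R{\o}rdam, \emph{Approximately central matrix units and the structure of noncommutative tori}, K-Theory \textbf{6} (1992), 267--284.

\bibitem{Brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics, vol. 87, Springer, New York, 1982.

\bibitem{Carlson} J. F. Carlson, \emph{The varieties and the cohomology ring of a module}, J. Algebra \textbf{85} (1983), 104--143.

\bibitem{Chouinard} L. G. Chouinard, \emph{Projectivity and relative projectivity over group rings}, J. Pure Appl. Algebra \textbf{7} (1976), 287--302.

\bibitem{Gardella} E. Gardella, \emph{Rokhlin dimension for compact group actions}, Indiana Univ. Math. J. \textbf{66} (2017), 659--703.

\bibitem{GHS} E. Gardella, I. Hirshberg, and L. Santiago, \emph{Rokhlin dimension: duality, tracial properties, and crossed products}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 408--460.

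\bibitem{Hirshberg-Phillips} I. Hirshberg and N. C. Phillips, \emph{Rokhlin dimension: obstructions and permanence properties}, Doc. Math. \textbf{20} (2015), 199--236.

\bibitem{HWZ} I. Hirshberg, W. Winter, and J. Zacharias, \emph{Rokhlin dimension and C*-dynamics}, Comm. Math. Phys. \textbf{335} (2015), 637--670.

\bibitem{Izumi-I} M. Izumi, \emph{Finite group actions on C*-algebras with the Rohlin property. I}, Duke Math. J. \textbf{122} (2004), 233--280.

\bibitem{Izumi-II} M. Izumi, \emph{Finite group actions on C*-algebras with the Rohlin property. II}, Adv. Math. \textbf{184} (2004), 119--160.

\bibitem{Jiang} X. Jiang, \emph{Nonstable K-theory for $\mathcal Z$-stable C*-algebras}, preprint, arXiv:math/9707228, 1997.

\bibitem{Kirchberg} E. Kirchberg, \emph{Central sequences in C*-algebras and strongly purely infinite algebras}, Operator Algebras: The Abel Symposium 2004, Springer, Berlin, 2006, pp. 175--231.

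\bibitem{Kumjian} A. Kumjian, \emph{On certain Cuntz-Pimsner algebras}, Pacific J. Math. \textbf{217} (2004), 275--289.

\bibitem{MNN} A. Mathew, N. Naumann, and J. Noel, \emph{Derived induction and restriction theory}, Geom. Topol. \textbf{23} (2019), 541--636.

\bibitem{McClure} J. E. McClure, \emph{Restriction maps in equivariant K-theory}, Topology \textbf{25} (1986), 399--409.

\bibitem{Meyer} R. Meyer, \emph{On the classification of group actions on C*-algebras up to equivariant KK-equivalence}, Ann. K-Theory \textbf{6} (2021), 157--238.

\bibitem{Nawata} N. Nawata, \emph{Finite group actions on certain stably projectionless C*-algebras with the Rohlin property}, Trans. Amer. Math. Soc. \textbf{368} (2016), 471--493.

\bibitem{OpenAI} OpenAI, \emph{The Kirchberg-R{\o}rdam character criterion}, preprint, September 2026, available at github.com/openai/math.

\bibitem{Osaka-Phillips} H. Osaka and N. C. Phillips, \emph{Crossed products by finite group actions with the Rokhlin property}, Math. Z. \textbf{270} (2012), 19--42.

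\bibitem{Phillips-book} N. C. Phillips, \emph{Equivariant K-theory and freeness of group actions on C*-algebras}, Lecture Notes in Mathematics, vol. 1274, Springer, Berlin, 1987.

\bibitem{Phillips-freeness} N. C. Phillips, \emph{Freeness of actions of finite groups on C*-algebras}, Operator structures and dynamical systems, Contemp. Math., vol. 503, Amer. Math. Soc., Providence, RI, 2009, pp. 217--257.

\bibitem{Quillen-Venkov} D. Quillen and B. B. Venkov, \emph{Cohomology of finite groups and elementary abelian subgroups}, Topology \textbf{11} (1972), 317--318.

\bibitem{Santiago} L. Santiago, \emph{Crossed product by actions of finite groups with the Rokhlin property}, arXiv:1401.6852, 2014.

\bibitem{Serre} J.-P. Serre, \emph{Sur la dimension cohomologique des groupes profinis}, Topology \textbf{3} (1965), 413--420.

\bibitem{Szabo} G. Szab\'o, \emph{Equivariant Kirchberg-Phillips-type absorption for amenable group actions}, Comm. Math. Phys. \textbf{361} (2018), 1115--1154.

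\end{thebibliography}

\end{document}
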